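\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\gt}{\gamma_t}
\newcommand{\gw}{\gamma_{w2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}

\title{Total domination and the annihilation number:\\ a proof of the conjectured bound and its extremal graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The annihilation number $a(G)$ of a graph $G$ is the largest number of vertices whose degrees add up to at most the number of edges. A conjecture of Graffiti.pc, in the form given by Desormeaux, Haynes and Henning in 2013, asserts that the total domination number of a connected graph with at least two vertices satisfies $\gt(G)\le a(G)+1$. It was known for graphs without leaves and for several tree-like classes. We prove it for all graphs, and we determine every graph that attains equality. We also show that, of the thirteen domination parameters compared by Bonomo, Bre\v sar, Grippo, Milani\v c and Safe, only the domination number and the total domination number are bounded by $a(G)$ plus a constant. The proofs yield polynomial time algorithms for finding a total dominating set of the stated size and for recognizing the extremal graphs.
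\end{abstract}

\section{Introduction}

\subsection{Prologue}

Many upper bounds in domination theory depend on the minimum degree, and so they become much weaker once a graph has a single leaf. The annihilation number, introduced by Pepper (see~\cite{Pepper}), takes the whole degree sequence into account. It equals $\lfloor n/2\rfloor$ for a regular graph of order $n$ and positive degree, and it grows as the degrees become less balanced. The following conjecture originates from the program Graffiti.pc and was put in this form in~\cite{DHH}.

\begin{conj}\label{conj}
Every connected graph $G$ with at least two vertices satisfies $\gt(G)\le a(G)+1$.
\end{conj}

For minimum degree at least three, the conjecture follows from the bound $\gt(G)\le n/2$ of Archdeacon et al.~\cite{Arch}. Desormeaux, Haynes and Henning~\cite{DHH} proved it for trees and described the extremal trees. It was then verified for cactus graphs and block graphs by Bujt\'as and Jakovac~\cite{BJ}, and for quasi-trees and other special classes in~\cite{HHKX,HXH,YZW}. Very recently Jakovac~\cite{Jak} settled the case of minimum degree two. This left open the graphs with leaves outside those classes. The analogous conjecture for the $2$-domination number is false~\cite{YZZKS}.

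We prove Conjecture~\ref{conj} in full, without using these partial results, and we characterize the case of equality.

\subsection{The method}

Bonomo, Bre\v sar, Grippo, Milani\v c and Safe~\cite{BBGMS} compared thirteen domination parameters by rebuilding solutions of one problem into solutions of another. We start from the device behind their bound $\gamma_{t\{2\}}\le 2\gw$. They retain only two neighbors of a vertex that has to be dominated and regard that vertex as an edge of an auxiliary graph. Total domination then turns into a covering problem, to which an identity of Gallai applies.

We use this device for all vertices that are not leaves, and we make essential use of the freedom to choose the two neighbors. One choice gives an upper bound on $\gt$. In an extremal graph \emph{every} choice must be tight, and this determines the structure of the graph.

To connect such bounds with $a(G)$, we write $a(G)$ as the minimum of a sequence of sums over the vertices, indexed by a degree threshold $d$. The conjecture becomes one linear inequality for each $d$. The auxiliary graph handles $d=2$. For $d\ge3$ we retain three neighbors instead of two, and we use transversal bounds of the kind proved by Tuza~\cite{Tuza}, Chv\'atal and McDiarmid~\cite{CM}, and Thomass\'e and Yeo~\cite{TY}.

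\subsection{Algorithmic aspects}

The total domination number is hard to compute and even to approximate (see~\cite{BBGMS}), whereas $a(G)$ can be read off the sorted degree sequence. Our proofs construct a total dominating set of size at most $a(G)+1$ in polynomial time. They also decide in polynomial time whether $a(G)$ vertices suffice.

\subsection{Organization of the paper}

Section~\ref{sec:def} contains the definitions and the formula for $a(G)$. The main results are stated in Section~\ref{sec:comp}, with a table showing where each case is treated. The upper bounds are proved in Section~\ref{sec:upper}. In Section~\ref{sec:sharp} we determine the extremal graphs and show that the bound does not extend to the larger parameters. Section~\ref{sec:algo} covers the algorithms and two open questions.

\section{Definitions and preliminaries}\label{sec:def}

Graphs are finite and simple and have no isolated vertices, except for auxiliary graphs. For a graph $G=(V,E)$ we write $n=|V|$ and $m=|E|$. We let $n_i=n_i(G)$ be the number of vertices of degree $i$, and $n_{\ge3}$ the number of vertices of degree at least three. The set of neighbors of $v$ is $N(v)$. A \emph{leaf} is a vertex of degree one, and its neighbor is a \emph{support}. The set of supports is denoted by $S$, so $|S|\le n_1$.

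\medskip
\noindent{\bf Total domination, weak $2$-domination.}

\begin{definition}
A set $D\subseteq V$ is a \emph{total dominating set} if every vertex of $G$ has a neighbor in $D$. The least size of such a set is $\gt(G)$.
\end{definition}

Deleting edges cannot decrease $\gt$. We also use the well-known value (see~\cite{HY})
\begin{equation}\label{eq:cycle}
\gt(C_n)=\lfloor n/2\rfloor+\lceil n/4\rceil-\lfloor n/4\rfloor .
\end{equation}

\begin{definition}
A function $f:V\to\{0,1,2\}$ is \emph{weak $2$-dominating} if $\sum_{u\in N(v)}f(u)\ge2$ whenever $f(v)=0$. The least total weight of such a function is $\gw(G)$.
\end{definition}

\noindent{\bf The annihilation number.}

\begin{definition}
If $d_1\le\dots\le d_n$ are the degrees of $G$, then $a(G)$ is the largest $k$ with $d_1+\dots+d_k\le m$. For an integer $d\ge1$, put
\[
s_d(G)=\sum_{v\in V}\max\{d-\deg v,0\}\qquad\text{and}\qquad b_d(G)=\frac{m+s_d(G)}{d}.
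\]
\end{definition}

\begin{prp}\label{prp:minmax}
For every graph $G$, we have $a(G)=\min_{d\ge1}\lfloor b_d(G)\rfloor$.
\end{prp}

\begin{proof}
For all $k\le n$ and $d\ge1$ we have $d_1+\dots+d_k\ge kd-s_d(G)$, with equality if $d=d_k$. Taking $k=a(G)$ gives $a(G)\le b_d(G)$ for every $d$. The degrees add up to $2m>m$, so $a(G)<n$. Taking $k=a(G)+1$ and $d=d_k$ gives $m<kd-s_d(G)$, that is, $b_d(G)<a(G)+1$.
\end{proof}

Clearly $b_1(G)=m$ and $b_2(G)=(m+n_1)/2$. In general, a vertex of degree $j$ contributes $j/(2d)+\max\{1-j/d,0\}$ to $b_d(G)$. This contribution is always at least $1/2$. For $d\ge3$ it is at least $5/6$ if $j=1$ and at least $2/3$ if $j=2$. Hence
\begin{equation}\label{eq:bd}
b_d(G)\ge\frac{5n_1+4n_2+3n_{\ge3}}{6}\qquad\text{for all } d\ge3.
\end{equation}
We measure the difference between $\gt$ and $b_2$ by the \emph{excess}
\[
\eps(G)=2\gt(G)-m-n_1 .
\]

\noindent{\bf Pair graphs.}

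\begin{definition}
For every vertex $v$ that is not a leaf, choose a two-element set $e_v\subseteq N(v)$. The multigraph $\Phi$ with vertex set $V$ and edges $e_v$ is a \emph{pair graph} of $G$.
\end{definition}

\begin{lem}\label{lem:pair}
Let $\Phi$ be a pair graph of $G$.
\begin{enumerate}
\item[(a)] The union of $S$ and a vertex cover of $\Phi-S$ is a total dominating set of $G$. In particular, if $\Phi$ is bipartite, then $2\gt(G)\le n+|S|$.
\item[(b)] If $G$ is a tree, then $\Phi$ is a forest. Moreover, a path $x_0x_1\dots x_j$ of $\Phi$ with edges $e_{v_1},\dots,e_{v_j}$ gives a path $x_0v_1x_1\dots v_jx_j$ of $G$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The union contains the neighbor of each leaf and meets each $e_v$. If $\Phi$ is bipartite, the smaller color class of $\Phi-S$ is a vertex cover of size at most $(n-|S|)/2$.

(b) Along a path or cycle of $\Phi$, the vertices $x_i$ lie in one color class of the tree $G$. The vertices $v_i$ are distinct and lie in the other class. So a path of $\Phi$ gives a path of $G$. In the same way a cycle of $\Phi$, even one of length two, would give a cycle of $G$.
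\end{proof}

\section{Comparison of the parameters}\label{sec:comp}

Our main result is the following.

\begin{thm}\label{thm:main}
Every connected graph $G$ with at least two vertices satisfies $\gt(G)\le a(G)+1$.
\end{thm}

By Proposition~\ref{prp:minmax}, it suffices to compare $\gt$ with each $b_d$. Table~\ref{tab} lists the comparisons.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||l|l|l|}
\hline
$d$ & Value of $b_d$ & Bound & Proof\\
\hline\hline
$1$ & $m$ & $\gt\le b_1$ & Proposition~\ref{prp:one}\\
\hline
$2$ & $(m+n_1)/2$ & $\gt\le b_2+1$ & Proposition~\ref{prp:two}\\
\hline
$\ge3$ & at least $(5n_1+4n_2+3n_{\ge3})/6$ & $\gt\le b_d$ & Proposition~\ref{prp:three}\\
\hline
\end{tabular}
\caption{Upper bounds on $\gt$ for connected graphs with at least three vertices.}\label{tab}
\end{table}

The annihilation number of a disjoint union is at least the sum of the annihilation numbers of its parts. This gives the following extension, which is sharp for disjoint unions of copies of $K_2$.

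\begin{cor}
A graph $G$ with $c$ components and no isolated vertices satisfies $\gt(G)\le a(G)+c$.
\end{cor}

To describe the case of equality we need two kinds of graphs. A \emph{theta graph} consists of three internally disjoint paths with the same two ends. The second kind is built from trees.

\begin{definition}
A \emph{core} of a tree $T$ is a set $A$ of vertices of degree at most two such that $A$ contains all leaves and every vertex of $T$ has exactly one neighbor in $A$. A \emph{tail} of $T$ is a path $p_0p_1\dots p_r$, with $r\ge5$ and $r\equiv1\pmod4$, in which $p_0$ is a leaf and $p_1,\dots,p_r$ have degree two in $T$. To \emph{close} the tail is to add the edge $p_0p_r$.

The family $\F$ consists of the graphs obtained from a tree with a core by closing some vertex-disjoint tails, possibly none.
\end{definition}

\begin{thm}\label{thm:equality}
A connected graph $G$ with at least two vertices satisfies $\gt(G)=a(G)+1$ if and only if it is one of the following:
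\begin{enumerate}
\item[(i)] a cycle whose length is not divisible by four;
\item[(ii)] a theta graph whose three paths all have length congruent to $1$ modulo $4$;
\item[(iii)] a member of $\F$.
\end{enumerate}
\end{thm}

Finally, Theorem~\ref{thm:main} cannot be moved to any other parameter of~\cite{BBGMS}, apart from the smaller domination number $\gamma$.

\begin{thm}\label{thm:others}
Let $\rho$ be one of the thirteen parameters compared in~\cite{BBGMS}. Then $\rho(G)-a(G)$ is bounded from above, over the connected graphs for which $\rho(G)$ is finite, if and only if $\rho\in\{\gamma,\gt\}$.
\end{thm}

\section{Proofs of the upper bounds in Table~\ref{tab}}\label{sec:upper}

\subsection{The bounds for $d=1$ and $d=2$}

\begin{prp}\label{prp:one}
If $G$ is connected and $n\ge3$, then $\gt(G)\le m$.
\end{prp}

\begin{proof}
Deleting one leaf from a spanning tree leaves a total dominating set of size $n-1\le m$.
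\end{proof}

\begin{prp}\label{prp:two}
Let $G$ be a connected graph with $n\ge2$. If $G$ is not a cycle, then $\eps(G)\le1$. If $G=C_n$, then $\eps(G)$ equals $0,1,2,1$ for $n\equiv0,1,2,3\pmod4$, respectively.
\end{prp}

\begin{proof}
The values for cycles follow from~\eqref{eq:cycle}. For a tree, Lemma~\ref{lem:pair} gives
\begin{equation}\label{eq:tree}
2\gt(G)\le n+|S|\le n+n_1=m+n_1+1 .
\end{equation}
(The first inequality in~\eqref{eq:tree} is due to Chellali and Haynes~\cite{CH}.)

Suppose that $G$ is neither a tree nor a cycle. Since $G$ is connected, some edge $e$ lies on a cycle and has an end of degree at least three. We may choose $e$ so that $G-e$ is not a cycle. Indeed, if $G-e$ is a cycle, then $e$ is a chord of it, and we take instead an edge of that cycle incident with an end of the chord. Deleting this edge produces a leaf.

The graph $G-e$ is connected and has at most one more leaf than $G$. Therefore
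\begin{equation}\label{eq:delete}
\eps(G-e)-\eps(G)=2\bigl(\gt(G-e)-\gt(G)\bigr)+1-\bigl(n_1(G-e)-n_1(G)\bigr)\ge0 .
\end{equation}
Repeating this step, we reach a spanning tree $T$ with $\eps(G)\le\eps(T)\le1$.
\end{proof}

\subsection{The bound for $d\ge3$}

A \emph{transversal} of a hypergraph $H$ is a set of vertices meeting every edge, and $\tau(H)$ is the least size of a transversal. Edges are nonempty and may be repeated. Give an edge $h$ the weight $\omega(h)=4$, $2$ or $1$ according as $|h|=1$, $|h|=2$ or $|h|\ge3$, and put
\[
w(H)=2|V(H)|+\sum_{h\in E(H)}\omega(h).
\]
Part (a) of the next lemma is due to Tuza~\cite{Tuza} and to Chv\'atal and McDiarmid~\cite{CM}. Inequalities of the form (b) go back to Thomass\'e and Yeo~\cite{TY}. We include proofs because we need edges of size one, and we need the arguments to be constructive.

\begin{lem}\label{lem:hyper}
Let $H$ be a hypergraph.
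\begin{enumerate}
\item[(a)] If all edges have size three, then $4\tau(H)\le|V(H)|+|E(H)|$.
\item[(b)] In general, $6\tau(H)\le w(H)$.
\end{enumerate}
\end{lem}

\begin{proof}
To \emph{select} a vertex means to put it into the transversal and to delete it together with the edges containing it.

(a) Selecting a vertex that lies in at least three edges lowers $|V(H)|+|E(H)|$ by at least four. So we may assume that each vertex lies in at most two edges. Let $M=|E(H)|$, and let $q$ be the number of vertices that lie in exactly two edges. Counting incidences gives $|V(H)|\ge3M-q$.

Regard these $q$ vertices as the edges of a loopless multigraph with vertex set $E(H)$. Its maximum degree is at most three, so it is $4$-edge-colorable by Shannon's theorem~\cite{Shannon}. Hence it has a matching of size $\nu\ge q/4$. As in Gallai's identity for edge covers~\cite{Gallai}, we add one vertex for each of the $M-2\nu$ unmatched edges of $H$ and obtain a transversal of size at most $M-\nu$. Thus $4\tau(H)\le4M-q\le M+|V(H)|$.

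(b) We use induction on $|V(H)|$, the empty hypergraph being trivial. Shrinking an edge of size at least four to size three does not change $w(H)$ and cannot decrease $\tau(H)$. So assume that all edges have size at most three.

Let $\lambda(v)$ be the total weight of the edges containing $v$. Selecting $v$ lowers $w$ by $2+\lambda(v)$. If $\lambda(v)\le2$, then $v$ lies in no edge of size one, and we may \emph{discard} $v$, that is, remove it from the vertex set and from every edge. This doubles the weight of each edge through $v$, so it lowers $w$ by $2-\lambda(v)$. A transversal of the resulting hypergraph is a transversal of $H$.

If some vertex has $\lambda(v)\ge4$, select it. If some vertex has $\lambda(v)\le2$, discard it. In both cases induction applies. Hence we may assume that $\lambda(v)=3$ for all $v$, and in particular that no edge has size one.

If there is an edge $\{u,v\}$, select $v$. Afterwards $\lambda(u)\le1$, and we discard $u$. Together these steps lower $w$ by at least $5+1$, and induction applies. Otherwise every edge has three vertices and every vertex lies in three edges. Then $|E(H)|=|V(H)|$, and (a) gives $6\tau(H)\le3|V(H)|=w(H)$.
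\end{proof}

\begin{prp}\label{prp:three}
If $G$ is connected and $n\ge3$, then $6\gt(G)\le5n_1+4n_2+3n_{\ge3}$.
\end{prp}

\begin{proof}
For a star the left side is $12$ and the right side is at least $13$. Assume that $G$ is not a star. Let $L$ be the set of leaves, which is disjoint from $S$, and put $R=V\setminus(L\cup S)$.

For each vertex $v$ with no neighbor in $S$, let $h_v=N(v)\setminus L$. Such a vertex is not a leaf. The set $h_v$ is contained in $R$, and it is nonempty because $G$ is connected and is not a star. If $v\in R$, then $h_v=N(v)$. Let $H$ be the hypergraph on $R$ whose edges are the sets $h_v$, where equal sets are counted only once. The union of $S$ and a transversal of $H$ is a total dominating set of $G$. By Lemma~\ref{lem:hyper},
\[
6\gt(G)\le6|S|+2|R|+\sum_{h\in E(H)}\omega(h).
\]

Give each vertex $5$, $4$ or $3$ units according as its degree is one, two or at least three. Let each leaf pass its units to its support. We show that these units pay for the right side above.
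\begin{itemize}
\item A vertex $v\in R$ pays $2$ for itself. What remains is $2$ units if $\deg v=2$ and $1$ unit otherwise. If $h_v$ is defined, this pays for $\omega(h_v)$. If $v$ has a neighbor in $S$, then $h_v$ is not defined and $v$ has a spare unit.
\item A support $s$ holds at least $3+5=8$ units. It pays $6$ for itself, and it pays $\omega(h_s)\le2$ if $h_s$ is defined and $|h_s|\ge2$.
\item Every remaining edge has the form $\{x\}=h_s$ for some support $s$. This support has degree two or is adjacent to at least two leaves, so it held at least $9$ units and has at least $3$ left. The vertex $x\in R$ is adjacent to $s$, so it has a spare unit. These four units pay for $\{x\}$.
\end{itemize}
Each edge $\{x\}$ occurs only once in $H$, so no unit is spent twice.
\end{proof}

\subsection{The bound in terms of the annihilation number}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\gt(K_2)=2$ and $a(K_2)=1$. Let $n\ge3$, and choose $d$ with $a(G)=\lfloor b_d(G)\rfloor$. If $d\ne2$, then $\gt(G)\le b_d(G)$ by Proposition~\ref{prp:one}, or by Proposition~\ref{prp:three} and~\eqref{eq:bd}. Hence $\gt(G)\le a(G)$. If $d=2$, then Proposition~\ref{prp:two} gives $\gt(G)\le b_2(G)+1$, and hence $\gt(G)\le a(G)+1$.
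\end{proof}

\begin{cor}\label{cor:excess}
A connected graph $G$ with $n\ge2$ satisfies $\gt(G)=a(G)+1$ if and only if $\eps(G)\ge1$.
\end{cor}

\begin{proof}
Both conditions hold for $K_2$, so let $n\ge3$. The inequality $\eps(G)\ge1$ is equivalent to $\gt(G)>b_2(G)$. If it holds, then $\gt(G)>a(G)$ by Proposition~\ref{prp:minmax}. Conversely, if $\gt(G)=a(G)+1$, then the preceding proof shows that $a(G)=\lfloor b_2(G)\rfloor$, so $\gt(G)>b_2(G)$.
\end{proof}

\section{Sharpness and non-existence}\label{sec:sharp}

\subsection{Families attaining the bound}

The cycles in Theorem~\ref{thm:equality} have positive excess by Proposition~\ref{prp:two}. We check the other two families.

\begin{claim}\label{cl:F}
Every $G\in\F$ satisfies $\eps(G)\ge1$.
\end{claim}

\begin{proof}
Let $G$ arise from a tree $T$ with core $A$. The sets $N_T(v)$ with $v\in A$ partition $V$, so
\begin{equation}\label{eq:core}
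2|A|=n+n_1(T).
\end{equation}
Closing a tail does not change $m+n_1$. It therefore suffices to show that every total dominating set $D$ of $G$ has at least $|A|$ vertices.

If $v\in A$ is not on a closed tail, then $D$ meets $N_G(v)=N_T(v)$. Now consider a closed tail $p_0\dots p_{4h+1}$, and let $q$ be the neighbor of $p_{4h+1}$ outside it. Moving along the tail from the leaf, we see that $p_i\in A$ exactly when $i\equiv0,1\pmod4$. The neighborhoods in $T$ of these $2h+2$ vertices partition $W=\{p_0,\dots,p_{4h+1},q\}$.

In $G$, all neighbors of the vertices $p_i$ lie in $W$. Each vertex of $W$ is adjacent to at most two of the $p_i$, and their indices have the same parity. There are $2h+1$ indices of each parity, so $|D\cap W|\ge2(h+1)$. Summing over the disjoint sets considered gives $|D|\ge|A|$.
\end{proof}

\begin{claim}\label{cl:theta}
A theta graph with paths of lengths $4h_1+1$, $4h_2+1$ and $4h_3+1$ has excess at least $1$.
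\end{claim}

\begin{proof}
Put $k=h_1+h_2+h_3$, so that $m=4k+3$ and $n_1=0$. The graph is bipartite, and the common ends $x,y$ of the paths lie in different classes. By symmetry, it suffices to show that a total dominating set $D$ has at least $k+1$ vertices in the class of $x$.

Write one of the paths as $x=p_0,p_1,\dots,p_{4h+1}=y$. The set $D$ meets each of the $h$ disjoint sets $N(p_3),N(p_7),\dots,N(p_{4h-1})$, which consist of interior vertices in the class of $x$. The three paths together thus give $k$ vertices, and we are done if $x\in D$.

If $x\notin D$, then $y$ is dominated by $p_{4h}$ on some path with $h\ge1$. On that path, $D$ also meets the $h$ disjoint sets $N(p_1),N(p_5),\dots,N(p_{4h-3})$, none of which contains $p_{4h}$. So that path contributes $h+1$ interior vertices.
\end{proof}

\subsection{There are no other extremal graphs}

We treat trees first, then trees with one added edge, and then the general case.

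\begin{prp}\label{prp:tree}
If $T$ is a tree with $\eps(T)=1$, then $|S|=n_1$ and $T$ has a core.
\end{prp}

\begin{proof}
Equality holds throughout~\eqref{eq:tree}. Hence $|S|=n_1$, and for every pair graph $\Phi$ the forest $\Phi-S$ has no vertex cover with fewer than half of its vertices. By K\H onig's theorem, $\Phi-S$ has a perfect matching for every choice of $\Phi$. Fix one $\Phi$, and let $\{e_v:v\in B\}$ be a perfect matching of $\Phi-S$.

Suppose that some $v\in B$, with $e_v=\{x,y\}$, has a third neighbor $z$. Let $Y$ be the component of $y$ in the forest obtained from $\Phi-S$ by deleting $e_v$. Then $x\notin Y$, and the matching pairs up the vertices of $Y\setminus\{y\}$. So $|Y|$ is odd. Also $z\notin Y$, since otherwise the choice $e_v=\{y,z\}$ would give a pair graph with a cycle. Now replace $e_v$ by $\{x,z\}$, obtaining a pair graph $\Phi'$. Then $Y$ is an odd component of $\Phi'-S$, a contradiction.

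Thus $N(v)=e_v$ for all $v\in B$, and these sets partition $V\setminus S$. Since $|S|=n_1$, the neighborhoods of the leaves partition $S$. So $B$ together with the leaves is a core.
\end{proof}

The next lemma shows that a single branch at a vertex determines whether that vertex lies in the core.

\begin{lem}\label{lem:residue}
Let $A$ be a core of a tree $T$, and let $pz$ be an edge. Let $Z$ be the vertex set of the component of $T-pz$ containing $z$, and let $\ell$ be the number of leaves of $T$ in $Z$. Then $p\in A$ if and only if $|Z|+\ell\equiv1$ or $2\pmod4$.
\end{lem}

\begin{proof}
Let $\alpha,\beta\in\{0,1\}$ indicate whether $p\in A$ and whether $z\in A$, respectively. Each vertex of $Z$ has exactly one neighbor in $A$, so
\[
|Z|=\sum_{v\in A}|N(v)\cap Z|=2|A\cap Z|-\ell-\beta+\alpha .
\]
The set $A$ induces a perfect matching, so $|A\cap Z|\equiv\alpha\beta\pmod2$. Hence $|Z|+\ell\equiv2\alpha\beta+\alpha-\beta\pmod4$. This residue is $1$ or $2$ if $\alpha=1$, and it is $0$ or $3$ if $\alpha=0$.
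\end{proof}

\begin{prp}\label{prp:edge}
Let $T$ be a tree with $\eps(T)=1$. Let $v$ be a leaf, and let $u$ be a vertex that is neither a leaf nor adjacent to $v$. If $\gt(T+uv)=\gt(T)$, then the path from $v$ to $u$ in $T$ is a tail.
\end{prp}

\begin{proof}
Let the path be $v=p_0,p_1,\dots,p_r=u$. Put $G'=T+uv$, and let $A$ be a core of $T$.

\medskip
\noindent{\it Step 1. We have $r\ge5$ and $r\equiv1\pmod4$, the vertices $p_2,p_4,\dots,p_{r-1}$ have degree two, and $u\in A$.}

Let $\Phi$ be any pair graph of $T$. Adding the edge $e_v=\{p_1,u\}$ gives a pair graph of $G'$. The graph $G'$ has $n_1(T)-1$ leaves, while $2\gt(G')=n+n_1(T)$. By Lemma~\ref{lem:pair}(a), $\Phi+e_v$ is not bipartite. As $\Phi$ is a forest, it contains a path from $p_1$ to $u$ of positive even length.

By Lemma~\ref{lem:pair}(b), this path comes from $p_1p_2\dots p_r$. So $r\ge5$, $r\equiv1\pmod4$, and $e_{p_i}=\{p_{i-1},p_{i+1}\}$ for $i=2,4,\dots,r-1$. The choice of $\Phi$ was arbitrary, so these vertices $p_i$ have degree two.

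Now $p_1\in A$, because it is the only neighbor of $v$. Each of $p_2,p_4,\dots,p_{r-1}$ has exactly one neighbor in $A$. Hence $p_i\in A$ for $i\equiv1\pmod4$, and $p_i\notin A$ for $i\equiv3\pmod4$. In particular $u\in A$.

\medskip
\noindent{\it Step 2. The vertices $p_1,p_3,\dots,p_r$ have degree two in $T$.}

None of them is a leaf, so this holds for those in $A$. Suppose that $p=p_i$, with $i\equiv3\pmod4$, has a neighbor $z$ off the path. Consider the tree $T'=G'-p_{i-1}p$. Its leaves are $p_{i-1}$ and the leaves of $G'$, so $n_1(T')=n_1(T)$. Also $\gt(T')\ge\gt(G')=\gt(T)$. Since $\eps(T')\le1$, we get $\eps(T')=1$ and $\gt(T')=\gt(G')$.

Let $A'$ be a core of $T'$. Step 1, applied to $T'$ with the leaf $p_{i-1}$ and the vertex $p$, gives $p\in A'$. The component of $z$ is the same in $T-pz$ and in $T'-pz$, and it contains the same leaves of both trees. So Lemma~\ref{lem:residue} gives $p\in A$. This contradicts $i\equiv3\pmod4$.
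\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
By Corollary~\ref{cor:excess}, we have to determine the connected graphs with $\eps(G)\ge1$. Proposition~\ref{prp:two} settles the cycles. The graphs in (ii) and (iii) qualify by Claims~\ref{cl:theta} and~\ref{cl:F}.

Let $G$ be a connected graph other than a cycle with $\eps(G)\ge1$. Delete edges as in the proof of Proposition~\ref{prp:two} until a spanning tree $T$ is reached. Since $\eps(T)\le1$, equality holds in~\eqref{eq:delete} at every step. So $\eps(T)=1$, $\gt(T)=\gt(G)$, and each deletion creates exactly one leaf. Thus $T$ has a core by Proposition~\ref{prp:tree}, and the deleted edges can be written as $v_1u_1,\dots,v_tu_t$, where $v_1,\dots,v_t$ are distinct leaves of $T$.

For each $i$ we have $T\subseteq T+v_iu_i\subseteq G$, so $\gt(T+v_iu_i)=\gt(T)$. If $u_i$ is not a leaf of $T$, then the edge $v_iu_i$ closes a tail, by Proposition~\ref{prp:edge}. If $u_i$ is a leaf of $T$, then $\eps(T+v_iu_i)=2$. In that case $T+v_iu_i$ is a cycle by Proposition~\ref{prp:two}, and $T$ is a path.

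\medskip
\noindent{\it Case 1. $T$ is not a path.}
Every deleted edge closes a tail. Tails starting at different leaves are disjoint, since otherwise $T$ would be a path. So $G\in\F$.

\medskip
\noindent{\it Case 2. $T$ is a path $x_1x_2\dots x_n$.}
Here $t\le2$. A core has even size, so~\eqref{eq:core} gives $n\equiv2\pmod4$. If $t\le1$, then $G\in\F$, because $G$ is not a cycle.

Let $t=2$, and let the deleted edges be $x_1x_i$ and $x_jx_n$. Each of them closes a tail or equals $x_1x_n$. Hence $i\equiv2$ and $j\equiv1\pmod4$. If $i<j$, the two edges close disjoint tails, and $G\in\F$. If $i>j$, then $G$ is a theta graph with ends $x_j$ and $x_i$. Its paths have lengths $i-j$, $j$ and $n-i+1$, all congruent to $1$ modulo $4$.
\end{proof}

\subsection{Proofs of unboundedness}

Yue, Zhang, Zhu, Klav\v zar and Shi~\cite{YZZKS} showed that the $2$-domination number can exceed $a(G)$ by an arbitrarily large amount. We show that the same is true of the smaller parameter $\gw$.

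For $t\ge3$, construct $Y_t$ from a cycle $x_1x_2\dots x_t$ as follows. For each $i$, take a new $4$-cycle $r\,s_1s_2s_3$, join $r$ to $x_i$, and attach a leaf $l_j$ to $s_j$ for $j=1,2,3$. These seven new vertices and $x_i$ form the $i$th \emph{unit}.

\begin{prp}\label{prp:Y}
For $t\ge3$, we have $a(Y_t)=5t$ and $\gw(Y_t)\ge16t/3$.
\end{prp}

\begin{proof}
The graph has $3t$ leaves, $5t$ vertices of degree three and $9t$ edges. So $a(Y_t)=3t+2t$.

Let $f$ be a weak $2$-dominating function, and consider the $i$th unit. Each pair $\{s_j,l_j\}$ has weight at least one. If its weight is exactly one, then $f(l_j)=1$ and $f(s_j)=0$, so $s_j$ has a neighbor of positive weight on the $4$-cycle. Looking at $s_2$, we see that the three pairs have total weight at least four.

Suppose that this total is exactly four and $f(r)=0$. Looking at $s_1$ and $s_3$, we see that the pair of weight two is $\{s_2,l_2\}$. Then $f(s_1)=f(s_3)=0$, so $r$ forces $f(x_i)=2$, and the unit has weight six.

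It follows that every unit has weight at least five, and that a unit of weight five has $f(x_i)=0$ and $f(r)\le1$. In such a unit, $x_i$ has a neighbor $x_{i\pm1}$ of positive weight, whose unit therefore has weight at least six. So the units of weight at least six correspond to a dominating set of $C_t$, and there are at least $t/3$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:others}]
For $\gamma$ and $\gt$, use $\gamma\le\gt$ and Theorem~\ref{thm:main}.

The total double domination number and its rainbow version both require every vertex to have two chosen neighbors. On $C_{4k}$ both are finite and equal to $4k$, whereas $a(C_{4k})=2k$.

The other nine parameters are $\gw$, $\gamma_{\{2\}}$, $\gamma_{t\{2\}}$, $\gamma_2$, $\gamma_{\times2}$, $\widetilde\gamma_{w2}$, $\widetilde\gamma_2$, $\widetilde\gamma_{\times2}$ and $\gamma_R$. On graphs without isolated vertices each of them is finite and at least $\gw$; see row~3 of the table of bounds in~\cite{BBGMS}. By Proposition~\ref{prp:Y}, each of them exceeds $a(Y_t)$ on $Y_t$ by at least $t/3$.
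\end{proof}

\section{Algorithmic consequences}\label{sec:algo}

\begin{thm}
Given a connected graph $G$ with at least two vertices, one can in polynomial time
\begin{enumerate}
\item[(a)] find a total dominating set of size at most $a(G)+1$, and
\item[(b)] decide whether $\gt(G)\le a(G)$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The case $n=2$ and the case of a cycle are immediate. Otherwise, construct the three sets given by Propositions~\ref{prp:one}, \ref{prp:two} and~\ref{prp:three}, and return the smallest. The first two need only a spanning tree and a $2$-coloring of a forest. The third needs the reductions of Lemma~\ref{lem:hyper} and maximum matchings in the auxiliary multigraph.

(b) The graphs in parts (i) and (ii) of Theorem~\ref{thm:equality} are easy to recognize. For any other graph that is not a cycle, compute a spanning tree $T$ by the deletions of Proposition~\ref{prp:two}. By the proof of Theorem~\ref{thm:equality}, we have $\gt(G)=a(G)+1$ exactly when $T$ has a core and the deleted edges close disjoint tails of $T$.

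To test for a core, take any pair graph $\Phi$ of $T$ and look for a perfect matching of $\Phi-S$. If $T$ has a core, then $\eps(T)=1$ by Claim~\ref{cl:F}. The proof of Proposition~\ref{prp:tree} then shows that the matching exists and that, together with the leaves, it gives a core. So it suffices to check this one candidate.
\end{proof}

Two questions remain that our arguments do not answer.
\begin{itemize}
\item What is the least constant $c$ such that $\gw(G)\le c\,a(G)+O(1)$ for connected graphs? Proposition~\ref{prp:Y} gives $c\ge16/15$.
\item The graphs $Y_t$ have many leaves. Is $\gw(G)-a(G)$ bounded from above on connected graphs of minimum degree at least two?
\end{itemize}

\end{document}
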